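\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cInd}{\mathrm{c}\text{-}\mathrm{Ind}}

\title[Integrality of Rankin-Selberg integrals]{A short proof of the integrality of\\ $\GL_2\times\GL_2$ Rankin-Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

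\begin{abstract}
Let $F$ be a $p$-adic field and let $\pi_1,\pi_2$ be generic irreducible representations of $\GL_2(F)$. Groutides proved that, at $(\pi_1\times\pi_2)$-integral data, the Rankin-Selberg zeta-integral divided by its $L$-factor has coefficients in an explicit ring. We give a short proof of this theorem. An orbit count for additive Fourier coefficients reduces it to a property of each new vector separately, and this property is checked without explicit formulas for the new vector away from the diagonal torus. The representations need not be tempered, and for $p=2$ the supercuspidal ones need not be dihedral.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $F/\mathbf{Q}_p$ be a finite extension, with ring of integers $\OO$, maximal ideal $\pp=\varpi\OO$ and residue field of order $q$, and put $G:=\GL_2(F)$. Fix two irreducible admissible generic representations $\pi_1,\pi_2$ of $G$ and set $\Pi:=\pi_1\times\pi_2$. By Casselman \cite{Cas73}, each $\pi_i$ has a conductor $c(\pi_i)$ and a normalized Whittaker new vector $W_{\pi_i}^\new$. This vector is fixed by $K_{c(\pi_i)}$, where $K_r$ consists of the matrices in $\GL_2(\OO)$ with bottom row congruent to $(0,1)$ modulo $\pp^r$. For Whittaker functions $W_1,W_2$ of $\pi_1,\pi_2$ and a Schwartz function $\phi\in\mathcal{S}(F^2)$, consider
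\begin{equation}\label{eq: zeta}
Z(\phi,W_1,W_2;s):=\int_{N\backslash G}W_1(h)W_2(h)\phi((0,1)h)\,|\det h|^s\ dh,
\end{equation}
with $N$ the upper unipotent subgroup. Jacquet \cite{Jac72} showed that this converges absolutely for $\Re(s)\gg0$, and that
\begin{equation}\label{eq: Jacquet}
Z(\phi,W_1,W_2;s)=L(\Pi,s)\cdot\Phi(\phi,W_1,W_2;q^s)\quad\text{with}\quad\Phi(\phi,W_1,W_2;X)\in\CC[X,X^{-1}].
\end{equation}

Groutides \cite{Gro25}, building on ideas of Loeffler, found a condition on the data under which $\Phi$ has integral coefficients. Given a subring $A\subseteq\CC$, call $(\phi,g_1,g_2)\in\mathcal{S}(F^2)\times G^2$ an \emph{$A$-valued $\Pi$-integral datum} if
\begin{equation}\label{eq: datum}
\vol_G(U)\cdot\phi\ \text{ takes values in }A,\qquad U:=\mathrm{Stab}_G(\phi)\cap g_1K_{c(\pi_1)}g_1^{-1}\cap g_2K_{c(\pi_2)}g_2^{-1}.
\end{equation}
Here $\vol_G(\GL_2(\OO))=1$. The \emph{$\Pi$-integral data} of \cite{Gro25} are the $\ZZ$-valued ones, so they are $A$-valued for every $A$. The main theorem of \emph{op.\ cit.} says that at such data $\Phi$ has coefficients in an explicit ring attached to $\Pi$. The proof there first rewrites \eqref{eq: zeta} through an induction from the mirabolic subgroup. It then goes through all pairs formed from six classes of representations, using the formulas of Assing \cite{Ass19} and Saha \cite{Sah16} for the values of new vectors.

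\subsection{New results}\label{sec: results}
We prove the same theorem by a shorter route. To describe the coefficient ring, put
$$\tau:=\max\{c(\pi_1),c(\pi_2)\},\qquad
\nu:=\begin{cases}1,&\text{if }\tau=0,\\ q^2-1,&\text{if }\tau>0\text{ and }p\neq2,\\ 4(q^2-1),&\text{if }\tau>0\text{ and }p=2,\end{cases}
\qquad R:=\ZZ[q^{-1},\mu_{\nu q^\tau}].$$
We say that an $R$-algebra $A\subseteq\CC$ is \emph{adapted to $\Pi$} if the following hold for both $\pi=\pi_1$ and $\pi=\pi_2$.
\begin{enumerate}
\item[(A1)] If $\pi$ is unramified with Satake parameters $\alpha,\beta$, then its spherical Hecke eigenvalues satisfy $q^{1/2}(\alpha+\beta)\in A$ and $\alpha\beta\in A^\times$.
\item[(A2)] If $\pi$ is a ramified principal series $I(\chi_1,\chi_2)$, then $\chi_1(\varpi),\chi_2(\varpi)\in A^\times$. If $\pi$ is a twist $\St_\eta$ of the Steinberg representation, then $\eta(\varpi)\in A^\times$.
\item[(A3)] If $\pi$ is supercuspidal with central character $\omega_\pi$, then $\omega_\pi(\varpi)^{1/2}\in A^\times$.
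\end{enumerate}

\begin{theorem}[Theorem \ref{thm: main}]\label{thm: intro}
Let $p$ be any prime, let $A$ be adapted to $\Pi$, and let $(\phi,g_1,g_2)$ be an $A$-valued $\Pi$-integral datum. Then $L(\Pi,s)^{-1}\in A[q^{-s}]$ and
$$\Phi(\phi,g_1W_{\pi_1}^\new,g_2W_{\pi_2}^\new;X)\in A[X,X^{-1}].$$
\end{theorem}

The rings allowed in \cite[Theorem 4.2.1]{Gro25} are the $R$-algebras containing the spherical Hecke eigenvalues and the values of a list of unramified characters. Each number required above to be a unit is a product of values of those characters, so all these rings are adapted to $\Pi$. Theorem \ref{thm: intro} therefore contains that theorem, along with its $A$-valued and $2$-adic variants. It also removes the hypotheses that the $\pi_i$ are tempered and that $2$-adic supercuspidals are dihedral. The removal of the second was expected in \cite[\S1.1.1]{Gro26}. The applications to trilinear forms and newforms in \cite{Gro25} use only the statement of the theorem, and we do not revisit them.

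The proof has two steps. In Section \ref{sec: 3} we write \eqref{eq: zeta} as a sum over $N\backslash G/U$, in which each term carries the factor $\vol_G(U)$ of \eqref{eq: datum}. Single terms may involve $p$-power roots of unity that are not in $A$. However, an orbit count shows that the sum over each $\OO^\times$-orbit lies in $A$, provided that
$$\int_{\OO^\times}W_{\pi_i}^\new\left(\left[\begin{smallmatrix}y&\\&1\end{smallmatrix}\right]g\right)dy\in A\qquad\text{for all }g\in G\text{ and }i=1,2,$$
where $dy$ is the additive measure. This condition involves one representation at a time. In Section \ref{sec: 4} we verify it for unramified, induced and supercuspidal representations.

Several ideas come from earlier work. That the volume in \eqref{eq: datum} compensates for denominators $q-1$ is the insight of \cite{Gro25}, where it is checked case by case; Lemma \ref{lem: orbit} replaces those checks. Rankin-Selberg integrals are treated as Laurent series over a coefficient ring by Kurinczuk-Matringe \cite{KM17} and Moss \cite{Mos16}. Integral structures in Kirillov and Whittaker models are due to Vign\'eras \cite{Vig89,Vig04}; see also \cite{MM20}, and \cite[\S3]{CNS19} for the arithmetic of the values of new vectors. In that theory the coefficient ring contains the values of the additive character, which $A$ need not do. The displayed condition is an integral substitute for the usual rational structure on a Whittaker model, found for instance in \cite{RS08}. Finally, the function $m$ in \S\ref{sec: supercuspidal} is an analogue of the Bessel functions of Gelfand and of Pa\v{s}k\={u}nas-Stevens \cite{PS08}.

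\subsection{Future remarks}
Our argument does not determine the ideal of $A[X,X^{-1}]$ generated by the polynomials in Theorem \ref{thm: intro}. That ideal is studied in \cite{Gro26}. It would be natural to try the method on the Asai zeta-integral, for which a similar theorem is expected in \cite[\S1.3]{Gro25}.

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Preliminaries}\label{sec: 2}
Let $v$ be the normalized valuation of $F$, and let $\psi$ be an additive character of conductor $\OO$. All integrals over subsets of $F$, \emph{including subsets of $\OO^\times$}, use the additive Haar measure with $\vol(\OO)=1$. We set
$$a(y):=\left[\begin{smallmatrix}y&\\&1\end{smallmatrix}\right],\qquad n(x):=\left[\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right],\qquad w:=\left[\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right],\qquad K:=\GL_2(\OO),\qquad T:=q^{-s}.$$
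We write $B$ for the upper triangular subgroup, and identify $F^\times$ with the center of $G$ and $F$ with $N$. The measure in \eqref{eq: zeta} is the quotient of $\vol_G$ by the measure on $N$. The group $G$ acts on functions by right translation. From now on $A$ is adapted to $\Pi$; in particular $p\in A^\times$.

\subsection{Whittaker models and $\GL(2)$ local factors}\label{sec: models}
The facts in this subsection are in \cite[\S\S2--3]{JL70} and \cite[Chapter 4]{Bum97}. Let $I(\chi_1,\chi_2)$ be the space of smooth functions $f$ on $G$ with
$$f\left(\left[\begin{smallmatrix}t_1&*\\&t_2\end{smallmatrix}\right]g\right)=\chi_1(t_1)\chi_2(t_2)|t_1/t_2|^{1/2}f(g).$$
An irreducible admissible generic representation $\pi$ of $G$ is an irreducible $I(\chi_1,\chi_2)\simeq I(\chi_2,\chi_1)$, or the quotient $\St_\eta$ of $I(\eta|\cdot|^{-1/2},\eta|\cdot|^{1/2})$ by its one-dimensional subrepresentation, or supercuspidal. In these three cases $L(\pi,s)$ equals, respectively,
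\begin{equation}\label{eq: GL2 factors}
L(\chi_1,s)L(\chi_2,s),\qquad L(\eta,s+\tfrac12),\qquad 1,
\end{equation}
where $L(\chi,s)$ is $(1-\chi(\varpi)T)^{-1}$ for unramified $\chi$ and $1$ otherwise. An element $W$ of the Whittaker model $\mathcal{W}(\pi,\psi)$ is determined by its \emph{Kirillov function} $y\mapsto W(a(y))$, which vanishes for $|y|$ large.

If $\pi$ is a quotient of $I(\chi_1,\chi_2)$, then the Jacquet integral
$$W_f(g):=\lim_{r\to\infty}\int_{\pp^{-r}}f(wn(x)g)\psi(-x)\ dx$$
defines a $G$-equivariant map $I(\chi_1,\chi_2)\to\mathcal{W}(\pi,\psi)$, and the sequence is constant for large $r$. From $wn(x)a(y)=\left[\begin{smallmatrix}1&\\&y\end{smallmatrix}\right]wn(x/y)$ we get
\begin{equation}\label{eq: Jacquet integral}
W_f(a(y))=\chi_2(y)|y|^{1/2}\lim_{r\to\infty}\int_{\pp^{-r}}f(wn(x))\psi(-xy)\ dx.
\end{equation}

\subsection{Gauss sums}\label{sec: Gauss}
Suppose that $\tau\geq1$. Then $4p$ divides $\nu q^\tau$, and $\sqrt p\in\ZZ[\mu_{4p}]$, so $q^{1/2}\in R^\times$. A character $\chi$ of $F^\times$ with conductor $c(\chi)\leq\tau$ maps $\OO^\times$ into $\mu_{(q-1)q^\tau}\subseteq R$, and $\psi$ maps $\pp^{-\tau}$ into $\mu_{q^\tau}\subseteq R$. Hence
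$$\mathscr{G}(\chi,x):=\int_{\OO^\times}\chi(y)\psi(xy)\ dy=\one_{\pp^{-\tau}}(x)\,q^{-\tau}\sum_{y\in(\OO/\pp^\tau)^\times}\chi(y)\psi(xy)$$
is an $R$-valued Schwartz function of $x\in F$. We will not need to evaluate it.

\subsection{New vectors for $\GL(2)$}
The conductor $c(\pi)$ is the least $r\geq0$ with $\pi^{K_r}\neq0$. One has $c(I(\chi_1,\chi_2))=c(\chi_1)+c(\chi_2)$ and $c(\St_\eta)=\max\{1,2c(\eta)\}$, and $c(\pi)\geq2$ for supercuspidal $\pi$; see \cite{Sch02}.

\begin{thm}[{\cite{Cas73}, \cite[\S2.4]{Sch02}}]\label{thm: new}
There is a unique $K_{c(\pi)}$-fixed vector $W_\pi^\new\in\mathcal{W}(\pi,\psi)$ with $W_\pi^\new(1)=1$. Its Kirillov function is $\OO^\times$-invariant and is determined by
$$\sum_{j\in\ZZ}W_\pi^\new(a(\varpi^j))\,T^j=L(\pi,s+\tfrac12)\quad\text{in }\CC[[T]].$$
In particular, the Kirillov function is $\one_{\OO^\times}$ when $L(\pi,s)=1$.
\end{thm}

\subsection{Rankin-Selberg $L$-factors}
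In \eqref{eq: zeta} we take $W_1\in\mathcal{W}(\pi_1,\psi)$ and $W_2\in\mathcal{W}(\pi_2,\psi^{-1})$. The factor $L(\Pi,s)$ is symmetric in $\pi_1,\pi_2$, and by \cite{Jac72} and \cite[\S1]{GJ78},
$$L(\Pi,s)=\begin{cases}
L(\chi_1\otimes\pi_1,s)L(\chi_2\otimes\pi_1,s),&\text{if }\pi_2=I(\chi_1,\chi_2),\\
L(\eta_1\eta_2,s)L(\eta_1\eta_2,s+1),&\text{if }\pi_1=\St_{\eta_1}\text{ and }\pi_2=\St_{\eta_2},\\
\prod_\eta L(\eta,s),&\text{if }\pi_1\text{ is supercuspidal}.
\end{cases}$$
The last product, possibly empty, runs over the unramified characters $\eta$ with $\pi_2\simeq\eta\otimes\pi_1^\vee$.

\begin{lem}\label{lem: L}
We have $L(\Pi,s)^{-1}\in A[T]$.
\end{lem}
\begin{proof}
In the third case, any $\eta$ that occurs has $\eta(\varpi)=\pm\omega_{\pi_1}(\varpi)^{1/2}\omega_{\pi_2}(\varpi)^{1/2}$, which lies in $A$ by (A3). The second case follows from (A2). If $\pi_2$ is ramified, the first case follows from \eqref{eq: GL2 factors}, (A1) and (A2), since then $q^{1/2}\in A^\times$.

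If $\pi_2$ is unramified, write $L(\pi_i,s+\frac12)^{-1}=(1-x_{i1}T)(1-x_{i2}T)$ with $x_{ij}\in\CC$, possibly zero. Both polynomials lie in $A[T]$, by \eqref{eq: GL2 factors}, (A1) and (A2). The coefficients of $L(\Pi,s)^{-1}=\prod_{j,k}(1-qx_{1j}x_{2k}T)$ are integer polynomials symmetric in each pair $(x_{i1},x_{i2})$, so they lie in $A$.
\end{proof}

\section{Expanding the local Rankin-Selberg integral}\label{sec: 3}

\subsection{An orbit count}
A locally constant function $f:\OO\to\CC$ has a unique finite Fourier expansion
$$f(y)=\sum_{b\in F/\OO}\widehat f(b)\psi(by),\qquad\widehat f(b)=\int_\OO f(y)\psi(-by)\ dy.$$
Let $\mathcal{F}_A$ be the set of those $f$ with $\widehat f(b)\in A$ for all $b$. It is the $A$-span of the additive characters of $\OO$, so it is closed under multiplication.

\begin{lem}\label{lem: orbit}
Let $V\subseteq\OO^\times$ be an open subgroup. If $f\in\mathcal{F}_A$ is $V$-invariant and $f(0)=0$, then
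$$\int_\OO f(y)\ dy\in\vol(V)\cdot A.$$
\end{lem}
\begin{proof}
Since $f(0)=0$, the integral is $\widehat f(0)=-\sum_{b\neq0}\widehat f(b)$. The function $\widehat f$ is constant on the $V$-orbits in $F/\OO$. For $b\neq0$ in $F/\OO$, the stabilizer $V_b$ is an open subgroup of the pro-$p$ group $1+\pp$, so $\vol(V_b)$ is a power of $p$. The orbit of $b$ therefore has cardinality $\vol(V)/\vol(V_b)\in\vol(V)\cdot A$.
\end{proof}

\subsection{The reduction to one representation}

\begin{defn}
For a Whittaker function $W$, put
$$\lambda(W):=\int_{\OO^\times}W(a(y))\ dy.$$
We say that $W$ is \emph{$A$-integral} if $\lambda(gW)\in A$ for every $g\in G$.
\end{defn}

\begin{prop}\label{prop: reduction}
Let $W_1\in\mathcal{W}(\pi_1,\psi)$ and $W_2\in\mathcal{W}(\pi_2,\psi^{-1})$ be $A$-integral, and let $\phi\in\mathcal{S}(F^2)$. Suppose that an open compact subgroup $U\subseteq G$ fixes $W_1$, $W_2$ and $\phi$, and that $\vol_G(U)\phi$ is $A$-valued. Then, for $\Re(s)\gg0$, the integral $Z(\phi,W_1,W_2;s)$ is given by a convergent Laurent series in $A((T))$.
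\end{prop}
\begin{proof}
The subset $N\backslash NhU$ of $N\backslash G$ has measure $\vol_G(U)/\delta(h)$, where $\delta(h):=\vol(N\cap hUh^{-1})$. Hence
\begin{equation}\label{eq: sum}
Z(\phi,W_1,W_2;s)=\sum_{h\in N\backslash G/U}C(h)\,W_1(h)W_2(h)\,T^{v(\det h)},\qquad C(h):=\frac{\vol_G(U)\,\phi((0,1)h)}{\delta(h)}.
\end{equation}
As the volume of an open compact subgroup of $F$, the number $\delta(h)$ is a power of $p$. So $C(h)\in A$.

Write $h=zn(x)a(t)k$ with $z,t\in F^\times$ and $k\in K$. In a non-zero term of \eqref{eq: sum}, the support of $\phi$ bounds $v(z)$ from below, and the support of $W_1$ bounds $v(t)$ from below. Since $v(\det h)=2v(z)+v(t)$, the non-zero terms of degree at most any given integer come from a compact subset of $N\backslash G$, and are finite in number. Thus \eqref{eq: sum} is a Laurent series in $T$.

The group $\OO^\times$ acts on $N\backslash G/U$ by $h\mapsto a(y)h$, and this action preserves $C(h)$ and $v(\det h)$. It is therefore enough to show that the sum of $W_1W_2$ over each orbit lies in $A$. Fix $h$, and let $V\subseteq\OO^\times$ be the stabilizer of $NhU$, which is open. Define $f_i:\OO\to\CC$ by $f_i(y):=W_i(a(y)h)$ on $\OO^\times$ and $f_i:=0$ on $\pp$. From $a(y)n(b)=n(by)a(y)$ we obtain
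$$\widehat{f_1}(b)=\lambda(n(-b)hW_1)\in A,\qquad\widehat{f_2}(b)=\lambda(n(b)hW_2)\in A.$$
So $f:=f_1f_2$ lies in $\mathcal{F}_A$. It vanishes at $0$, and it is $V$-invariant because $W_1W_2$ is a function on $N\backslash G/U$. By Lemma \ref{lem: orbit}, the sum over the orbit of $h$ is
\[\sum_{y\in\OO^\times/V}f(y)=\frac1{\vol(V)}\int_\OO f(y)\ dy\in A.\qedhere\]
\end{proof}

\section{Solving the reduced problem}\label{sec: 4}

\subsection{Integrality of the new vector}

\begin{prop}\label{prop: new}
For $\pi\in\{\pi_1,\pi_2\}$, the vector $W_\pi^\new$ is $A$-integral.
\end{prop}

We prove this in three cases. We work in $\mathcal{W}(\pi,\psi)$; the same proof applies to $\psi^{-1}$, which also has conductor $\OO$.

\subsubsection{Unramified principal-series representations}
By (A1) we have $L(\pi,s+\frac12)^{-1}\in1+TA[T]$, so the Kirillov function of $W_\pi^\new$ is $A$-valued by Theorem \ref{thm: new}. For $g=zn(x)a(t)k$ with $k\in K$, we get
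$$\lambda(gW_\pi^\new)=\omega_\pi(z)\,W_\pi^\new(a(t))\int_{\OO^\times}\psi(xy)\ dy.$$
The last integral is $\one_\OO(x)-q^{-1}\one_{\pp^{-1}}(x)$, so all three factors lie in $A$.

\subsubsection{Ramified principal-series and Steinberg representations}
Here $\tau\geq1$. Realize $\pi$ as a quotient of $I(\chi_1,\chi_2)$ as in \S\ref{sec: models}, taking $\chi_1$ ramified if $\pi$ is a principal series. In either case $L(\pi,s)=L(\chi_2,s)$. Both characters have conductor at most $\tau$, so by (A2) and \S\ref{sec: Gauss} the characters $\chi_1$, $\chi_2$ and $|\cdot|^{1/2}$ are $A$-valued.

Let $f\in I(\chi_1,\chi_2)$ be any $A$-valued function. It has finitely many translates under $a(\OO^\times)$, so a single large $r$ computes \eqref{eq: Jacquet integral} for all $y\in\OO^\times$. Integrating over $y$ gives
$$\lambda(W_f)=\int_{\pp^{-r}}f(wn(x))\,\mathscr{G}(\chi_2,-x)\ dx.$$
This lies in $A$, since the integrand is locally constant and $A$-valued. Every translate of $f$ is again $A$-valued, so $W_f$ is $A$-integral.

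It remains to write $W_\pi^\new$ in this form. Let $f\in I(\chi_1,\chi_2)$ be the $A$-valued function supported on $BwN$ with
$$f(wn(x))=\begin{cases}\one_\OO(x),&\text{if }\chi_2\text{ is unramified},\\ \mathscr{G}(\chi_2^{-1},x),&\text{if }\chi_2\text{ is ramified}.\end{cases}$$
By \eqref{eq: Jacquet integral} and Fourier inversion, $W_f(a(y))$ is $\chi_2(y)|y|^{1/2}\one_\OO(y)$ in the first case and $\one_{\OO^\times}(y)$ in the second. By Theorem \ref{thm: new} this is the Kirillov function of $W_\pi^\new$. Hence $W_\pi^\new=W_f$.

\subsubsection{Supercuspidal representations}\label{sec: supercuspidal}
Twisting $\pi$ by an unramified character $\eta$ multiplies $\lambda(gW_\pi^\new)$ by $\eta(\det g)$. By (A3) we may therefore assume that $\omega_\pi(\varpi)=1$. Put $K(r):=1+\pp^rM_2(\OO)$, and let $\mathcal{I}\subseteq K$ be the standard Iwahori subgroup. We use Kutzko's classification in the following form.

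\begin{thm}[{\cite{Kut78}, \cite[\S\S14.5, 15.5, 15.8]{BH06}}]\label{thm: Kutzko}
Let $\pi$ be an irreducible supercuspidal representation with $\pi^{K(r)}\neq0$, where $r\geq1$. Then $\pi\simeq\eta\otimes\pi_0$ for a character $\eta$ of $F^\times$ and $\pi_0=\cInd_{\mathcal{K}}^G\Lambda_0$. Here $\mathcal{K}$ is $F^\times K$ or the normalizer of $\mathcal{I}$, and $\Lambda_0$ is a finite-dimensional irreducible representation of $\mathcal{K}$ that is trivial on $K(r)$.
\end{thm}

\noindent In the notation of \cite[\S12]{BH06}, $\pi_0$ is a twist of minimal normalized level, so that $\ell(\pi_0)\leq\ell(\pi)\leq r-1$. The representation $\Lambda_0$ is trivial on $U_{\mathfrak{A}}^{e_{\mathfrak{A}}\ell(\pi_0)+1}$, and this group contains $K(r)$.

\begin{lem}\label{lem: theta}
There is a non-zero smooth function $\theta:G\to R$ whose right translates span, over $\CC$, a direct sum of copies of $\pi$.
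\end{lem}
\begin{proof}
The group $K(\tau)$ fixes $W_\pi^\new$, so Theorem \ref{thm: Kutzko} applies with $r=\tau$. The characters $1$ and $\eta^{-1}\circ\det$ of $K(\tau)$ both occur in the irreducible representation $\pi_0$. They therefore intertwine \cite[\S11.1]{BH06}, which means that $\eta\circ\det$ is trivial on $K(\tau)\cap gK(\tau)g^{-1}$ for some $g\in G$. By the Cartan decomposition, this group contains a conjugate of $a(1+\pp^\tau)$, so $c(\eta)\leq\tau$. Thus $\pi\simeq\cInd_{\mathcal{K}}^G\Lambda$, where $\Lambda:=(\eta\circ\det)\otimes\Lambda_0$ is trivial on $\varpi^{\ZZ}K(\tau)$.

The exponent of $K/K(\tau)$ divides $(q^2-1)p^\tau$, and that of $\mathcal{I}/K(\tau)$ divides $(q-1)p^\tau$. The group $\mathcal{K}$ either equals $\varpi^{\ZZ}K$ or contains $\varpi^{\ZZ}\mathcal{I}$ with index $2$. Since both $q^2-1$ and $2(q-1)$ divide $\nu$, we get $\Lambda(k)^{\nu q^\tau}=1$ for all $k\in\mathcal{K}$. So the character of $\Lambda$ is $R$-valued. Let $\theta$ be its extension by zero to $G$. The $\mathcal{K}$-translates of $\theta$ span a multiple of $\Lambda$ and are supported on $\mathcal{K}$. Hence its $G$-translates span a multiple of $\cInd_{\mathcal{K}}^G\Lambda$.
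\end{proof}

On any smooth representation of $G$, define the operator
$$e\xi:=\int_{\pp^{-1}}\int_{1+\pp}\psi(-x)\,n(x)a(u)\xi\ du\,dx.$$
For each $\xi$, this is a finite $R$-linear combination of translates of $\xi$. For $W\in\mathcal{W}(\pi,\psi)$ we have
$$(eW)(a(y))=\int_{\pp^{-1}}\psi(x(y-1))\ dx\int_{1+\pp}W(a(yu))\ du=\lambda_0(W)\,\one_{1+\pp}(y),$$
where $\lambda_0(W):=q\int_{1+\pp}W(a(u))\,du$. So $eW=\lambda_0(W)W_0$, where $W_0:=eW_\pi^\new$ has Kirillov function $\one_{1+\pp}$. It follows that on $\pi$, and hence on any non-zero multiple of $\pi$,
\begin{equation}\label{eq: ege}
e\neq0\qquad\text{and}\qquad e\,g\,e=m(g)\,e\quad\text{for all }g\in G,\qquad\text{where }m(g):=\lambda_0(gW_0).
\end{equation}

We claim that $m(g)\in R$. Let $M$ be the $R$-span of the right translates of $\theta$. It consists of $R$-valued functions and is stable under $G$ and $e$. By Lemma \ref{lem: theta} and \eqref{eq: ege}, we can choose $\xi\in eM$ and $h\in G$ with $\xi(h)\neq0$. For every $j\geq0$ we have $m(g)^j\xi=(eg)^j\xi\in M$, and evaluating at $h$ gives $R[m(g)]\subseteq\xi(h)^{-1}R$. The ring $R$ is a localization of the ring of integers of a cyclotomic field, so it is noetherian and integrally closed. This proves the claim.

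Finally, let $u,u'$ run through representatives of $\OO^\times/(1+\pp)$. Comparing Kirillov functions gives $W_\pi^\new=\sum_{u'}a(u')W_0$, and by definition $\lambda(W)=q^{-1}\sum_u\lambda_0(a(u)W)$. Therefore
$$\lambda(gW_\pi^\new)=q^{-1}\sum_{u,u'}m\big(a(u)\,g\,a(u')\big)\in R\subseteq A.$$
This completes the proof of Proposition \ref{prop: new}.\qed

\subsection{The main result}

\begin{thm}\label{thm: main}
Let $F/\mathbf{Q}_p$ be a finite extension, with $p$ any prime, and let $\pi_1,\pi_2$ be irreducible admissible generic representations of $\GL_2(F)$. Let $A\subseteq\CC$ be a $\ZZ[q^{-1},\mu_{\nu q^\tau}]$-algebra adapted to $\Pi=\pi_1\times\pi_2$, as in \S\ref{sec: results}. For every $A$-valued $\Pi$-integral datum $(\phi,g_1,g_2)$, the Laurent polynomial $\Phi(\phi,g_1W_{\pi_1}^\new,g_2W_{\pi_2}^\new;X)$ has coefficients in $A$. Moreover $L(\Pi,s)^{-1}\in A[q^{-s}]$, so the identity
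$$Z(\phi,g_1W_{\pi_1}^\new,g_2W_{\pi_2}^\new;s)=L(\Pi,s)\cdot\Phi(\phi,g_1W_{\pi_1}^\new,g_2W_{\pi_2}^\new;q^s)$$
holds in the fractional ideal $L(\Pi,s)A[q^s,q^{-s}]$ of $A[q^s,q^{-s}]$.
\end{thm}
\begin{proof}
By Proposition \ref{prop: new} the new vectors are $A$-integral, and hence so are their translates $W_i:=g_iW_{\pi_i}^\new$. The group $U$ of \eqref{eq: datum} fixes $W_1$, $W_2$ and $\phi$. Proposition \ref{prop: reduction} gives $Z(\phi,W_1,W_2;s)\in A((T))$, and Lemma \ref{lem: L} gives $L(\Pi,s)^{-1}\in A[T]$. By \eqref{eq: Jacquet} and the uniqueness of Laurent expansions,
\[\Phi(\phi,W_1,W_2;T^{-1})=L(\Pi,s)^{-1}Z(\phi,W_1,W_2;s)\in A((T))\cap\CC[T,T^{-1}]=A[T,T^{-1}].\qedhere\]
\end{proof}

\begin{thebibliography}{Bum97}

\bibitem[Ass19]{Ass19} E.~Assing, \emph{On the size of $p$-adic Whittaker functions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5287--5340.

\bibitem[BH06]{BH06} C.~J. Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss., vol.~335, Springer, 2006.

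\bibitem[Bum97]{Bum97} D.~Bump, \emph{Automorphic forms and representations}, Cambridge Stud. Adv. Math., vol.~55, Cambridge University Press, 1997.

\bibitem[Cas73]{Cas73} W.~Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem[\v{C}NS19]{CNS19} K.~\v{C}esnavi\v{c}ius, M.~Neururer and A.~Saha, \emph{The Manin constant and the modular degree}, arXiv:1911.09446.

\bibitem[GJ78]{GJ78} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem[Gro25]{Gro25} A.~Groutides, \emph{Integrality of $\GL_2\times\GL_2$ Rankin-Selberg integrals for ramified representations}, arXiv:2501.16972.

\bibitem[Gro26]{Gro26} A.~Groutides, \emph{Explicit denominator bounds for primitive Beilinson-Flach Euler systems}, arXiv:2612.05691.

\bibitem[Jac72]{Jac72} H.~Jacquet, \emph{Automorphic forms on $\GL(2)$. Part II}, Lecture Notes in Math., vol.~278, Springer, 1972.

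\bibitem[JL70]{JL70} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math., vol.~114, Springer, 1970.

\bibitem[KM17]{KM17} R.~Kurinczuk and N.~Matringe, \emph{Rankin-Selberg local factors modulo $\ell$}, Selecta Math. (N.S.) \textbf{23} (2017), 767--811.

\bibitem[Kut78]{Kut78} P.~C. Kutzko, \emph{On the supercuspidal representations of $\GL_2$, I and II}, Amer. J. Math. \textbf{100} (1978), 43--60 and 705--716.

\bibitem[MM20]{MM20} N.~Matringe and G.~Moss, \emph{The Kirillov model in families}, arXiv:2005.13484.

\bibitem[Mos16]{Mos16} G.~Moss, \emph{Gamma factors of pairs and a local converse theorem in families}, Int. Math. Res. Not. IMRN (2016), arXiv:1412.3500.

\bibitem[PS08]{PS08} V.~Pa\v{s}k\={u}nas and S.~Stevens, \emph{On the realization of maximal simple types and epsilon factors of pairs}, Amer. J. Math. \textbf{130} (2008), 1211--1261.

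\bibitem[RS08]{RS08} A.~Raghuram and F.~Shahidi, \emph{On certain period relations for cusp forms on $\GL_n$}, Int. Math. Res. Not. IMRN (2008).

\bibitem[Sah16]{Sah16} A.~Saha, \emph{Large values of newforms on $\GL(2)$ with highly ramified central character}, Int. Math. Res. Not. IMRN (2016), 4103--4131.

\bibitem[Sch02]{Sch02} R.~Schmidt, \emph{Some remarks on local newforms for $\GL(2)$}, J. Ramanujan Math. Soc. \textbf{17} (2002), 115--147.

\bibitem[Vig89]{Vig89} M.-F. Vign\'eras, \emph{Repr\'esentations modulaires de $\GL(2,F)$ en caract\'eristique $l$, $F$ corps $p$-adique, $p\neq l$}, Compositio Math. \textbf{72} (1989), 33--66.

\bibitem[Vig04]{Vig04} M.-F. Vign\'eras, \emph{On highest Whittaker models and integral structures}, in Contributions to automorphic forms, geometry, and number theory, Johns Hopkins University Press, 2004.

\end{thebibliography}

\end{document}
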